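\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\po}{\mathfrak{p}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\no}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
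\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\def\vv<#1>{\langle#1\rangle}

\title{Chaplygin systems and quadratic line complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Chaplygin system of a Cartan decomposition can be
integrated for every inertia tensor and every momentum when the Lie
algebra is $\mathfrak{sl}(2,\R)$, $\so(3,1)$, $\mathfrak{sl}(3,\R)$,
$\su(2,1)$ or $\mathfrak{sp}(2,\R)$. For every other non-compact simple
Lie algebra an open set of inertia tensors gives positive topological
entropy. The integration is a case of a theorem on LR and L+R systems
on an arbitrary compact Lie group. If the adjoint orbit of the inertia
tensor has dimension two or three, then the reduced energy levels are
singular surfaces of quadratic line complexes. One explicit change of
time linearizes the flow on all of them. When the complex is smooth the
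level is a Kummer quartic, and the motion is given in closed form by
the six odd theta functions of a curve of genus two. The bound three
is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the integrability of the non-holonomic systems which
Hochgerner~\cite{H10} associated to semi-simple Lie groups. Let $G$ be a
connected semi-simple Lie group with finite center, let
$\gu=\ko\oplus\po$ be a Cartan decomposition, and let $K$ be the
corresponding compact subgroup. Fix $w_0\in\po$ and put $V=[w_0,\ko]$.
On $K\times V\ni(s,\chi)$ one considers the Lagrangian and the constraint
\begin{equation}\label{e:cartan}
 L=\tfrac12\vv<\I u,u>+\tfrac12\vv<\dot\chi,\dot\chi>,
 \qquad
 \dot\chi=[w_0,\Omega],
\end{equation}
where $u=s^{-1}\dot s$, $\Omega=\dot ss^{-1}$, and $\I$ is a positive
definite inertia tensor. For $\gu=\so(n,1)$ this is the
$n$-dimensional Chaplygin ball of Fedorov and Kozlov~\cite{FK95}.
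The paper \cite{H10} gives a criterion for Hamiltonization at zero
internal momentum. It leaves open the case of non-zero momentum and
the integration of these systems.

After compression, \eqref{e:cartan} is an L+R system in the sense of
Fedorov. We treat all such systems, and we allow additional right
invariant constraints, so that the LR systems of Veselov and
Veselova~\cite{VV88} are included. See \cite{FJ04,J09} for this class.

The closest earlier results are the following. On $SO(3)$,
Chaplygin~\cite{C03} integrated the rolling ball by transforming it to
the case of zero internal momentum. Duistermaat~\cite{D04} proved that
its rotational motion is algebraically integrable after a change of
time. Borisov, Kilin and Mamaev~\cite{BKM12} extended Chaplygin's
transformation to Fedorov's spherical support \cite{F88}, and so
integrated the L+R system on $SO(3)$. On larger groups,
Jovanovi\'c~\cite{J10} integrated the $n$-dimensional ball for special
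inertia tensors at zero internal momentum. Garc\'ia-Naranjo~\cite{GN19}
solved the axisymmetric ball at vertical momentum, and showed that for
$n=4$ its reduction is integrable by the Euler--Jacobi theorem.

Our main result is Theorem~\ref{thm:main}. It holds for every compact
group $K$, all right invariant constraints and all momenta. The only
assumption is that the $\Ad(K)$-orbit of $\I$ has dimension two or
three. (Dimension one does not occur, and dimension zero is trivial.)
Then the system at fixed momentum reduces to a flow on $S^3$. This is
the range in which energy and momentum suffice for the Euler--Jacobi
theorem. That theorem, however, neither identifies the invariant
surfaces nor provides a formula for the motion. We show that each
energy level is the singular surface of an explicit quadratic line
complex in $\R P^3$. If $\mu$ is the compressed metric, the single
substitution
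\[
 dt=\sqrt{\det\mu}\;d\tau
\]
makes the flow linear on the regular part of every level. When the
complex is smooth, the solution is a rational expression in the six odd
theta functions of a curve of genus two. No transformation to zero
momentum is needed.

Next we determine the limits of this result.
Theorem~\ref{thm:class} shows that \eqref{e:cartan} can be integrated
for every inertia tensor when $\gu$ is one of
\begin{equation}\label{e:list}
 \mathfrak{sl}(2,\R),\quad \so(3,1),\quad \mathfrak{sl}(3,\R),\quad
 \su(2,1),\quad \mathfrak{sp}(2,\R)\cong\so(3,2).
\end{equation}
For every other non-compact simple $\gu$ and every $w_0$, an open set of
inertia tensors has positive topological entropy.
Proposition~\ref{prop:sharp} shows that Theorem~\ref{thm:main} does not
extend to orbits of dimension four.

Section~\ref{sec:examples} applies the theorem to the examples of
\cite{H10} and to some others. For $\ko=\su(2)$ we recover the known
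integrations. As far as we know, the explicit integration is new for
$\su(2,1)$, for $\mathfrak{sp}(2,\R)$ with general $w_0$, and for a
family of non-homogeneous systems which has a member of every Cartan
type of rank at least two, including split $G_2$.

Section~\ref{sec:lines} contains the line geometry. The relation
between quadratic complexes and Kummer surfaces is due to
Klein~\cite{Kl70}. Elliptic line coordinates and the description of
singular lines by odd theta functions are also classical; see
\cite{Hu05}, \cite[Chapter~6]{GH78} and \cite{Ko12}. We need the exact
parameter along the curves enveloped by singular lines, and we need
degenerate complexes, so we give a direct proof of what we use.

\section{Remarks on quadratic line complexes}\label{sec:lines}

Let $\HH=\R^4$ be the quaternions, $S^3$ the unit quaternions, and
$W=\Lambda^2\R^4$. We identify
\[
 W\cong\im\HH\oplus\im\HH,\qquad
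 p\wedge p'\mapsto(\im\bar pp',\,\im p'\bar p).
\]
Write $[p_1,p_2,p_3,p_4]=-2\det(p_1,p_2,p_3,p_4)$. The Pl\"ucker form
$\Pi$ on $W$ is given by either of
\[
 \Pi(p_1\wedge p_2,p_3\wedge p_4)=[p_1,p_2,p_3,p_4],\qquad
 \Pi\big((a,b),(a',b')\big)=a\cdot a'-b\cdot b'.
\]
The lines of $\R P^3$ through $q\in S^3$ form the space
\[
 P_q=q\wedge\HH=\{(a,qa\bar q):a\in\im\HH\},
\]
which is its own $\Pi$-orthogonal complement. We always use $a$ as the
coordinate on $P_q$. The tangent line of a curve in $S^3$ is
$q\wedge\dot q=(\bar q\dot q,\dot q\bar q)$. Its Pl\"ucker coordinates
are thus the velocities in the body and in space.

A \emph{quadratic line complex} is given by a symmetric bilinear form
$Q$ on $W$. Let $Q_q$ be its restriction to $P_q$. The point $q$ is
called \emph{singular} if $Q_q$ is degenerate, and the kernel then
consists of \emph{singular lines}.

The Euler top shows how these notions enter mechanics. Let its momentum
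in space be $k$ and its energy $h$, and put
$Q=\I a\cdot a-(k\cdot b)^2/2h$. By the Cauchy--Schwarz inequality,
$Q_q$ is positive semi-definite along the motion, and its kernel is
spanned by $q\wedge\dot q$. So the top moves through singular points,
tangentially to singular lines.

\subsection{Two vector fields on the singular surface}

Write $Q=\Pi(T\cdot,\cdot)$ and $f(\lambda)=\det(\lambda-T)$. Define $D$
by
\begin{equation}\label{e:D}
 \det\big(Q(q\wedge p_i,q\wedge p_j)\big)_{i,j=1}^3
 =D(q)\,[q,p_1,p_2,p_3]^2 .
\end{equation}
The function $D$ is regular on $\C^4\setminus\{0\}$ and homogeneous of
degree four, so it is a quartic form. On $S^3$ we have $4D=\det Q_q$.
The surface $D=0$ is the \emph{singular surface}. When $f$ has simple
roots, the complex is smooth and this surface is a Kummer quartic
\cite[Chapter~6]{GH78}. Put
\[
 \Sigma=\{q\in S^3: D(q)=0,\ dD(q)\ne0,\ Q_q\ge0\}.
\]
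On $\Sigma$ the form $Q_q$ has rank two. Hence there is a vector
$v\perp q$, unique up to sign, such that
\begin{equation}\label{e:norm}
 Q(q\wedge p,q\wedge p)\,Q(q\wedge p',q\wedge p')-Q(q\wedge p,q\wedge p')^2
 =[q,v,p,p']^2
\end{equation}
for all $p,p'$. If $v=qa$, this says that the adjugate matrix is
\begin{equation}\label{e:adj}
 \adj Q_q=4\,aa^t .
\end{equation}
The line $q\wedge v$ spans $\ker Q_q$, so its image under $T$ lies in
$P_q$. We define $x$, $y$ and $r\perp q$ by
\[
 x=q\wedge v,\qquad y=Tx=q\wedge r .
\]
Locally we fix a continuous choice of the sign of $v$.

\begin{lemma}\label{lem:vr}
The fields $v$ and $r$ form a frame of $T\Sigma$, and $\rho:=Q(y,y)>0$.
The derivatives of $\hat x=x/\sqrt\rho$ satisfy
\begin{equation}\label{e:four}
 \Pi(\partial_v\hat x,\partial_v\hat x)=0,\quad
 \Pi(\partial_v\hat x,\partial_r\hat x)=-1,\quad
 Q(\partial_v\hat x,\partial_v\hat x)=1,\quad
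 Q(\partial_v\hat x,\partial_r\hat x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{e:D} take $p_1=v$ and $[q,v,p_2,p_3]=1$. The first row and
column of the matrix vanish, and the remaining minor is $1$ by
\eqref{e:norm}. Differentiating in $q$ with the $p_i$ fixed gives
\[
 dD(p)=2Q(p\wedge v,x)=2[q,v,r,p].
\]
So $v$ and $r$ are independent and tangent to $\Sigma$. In particular
$y\notin\ker Q_q$, whence $\rho>0$.

Differentiating $x=q\wedge v$ and $Tx=q\wedge r$ gives
\begin{align*}
 \partial_vx&=q\wedge\partial_vv, &
 T\partial_vx&=v\wedge r+q\wedge\partial_vr,\\
 \partial_rx&=r\wedge v+q\wedge\partial_rv, &
 T\partial_rx&=q\wedge\partial_rr .
\end{align*}
With $\Delta=[q,v,r,\partial_vv]$ it follows that
\[
 \Pi(\partial_vx,\partial_vx)=0,\quad
 \Pi(\partial_vx,\partial_rx)=-\Delta,\quad
 Q(\partial_vx,\partial_vx)=\Delta,\quad
 Q(\partial_vx,\partial_rx)=0 .
\]
Moreover $Q(\partial_vx,q\wedge p)=[q,v,r,p]$ for all $p$. Thus
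$Q(\partial_vx,y)=0$ and $\partial_vx\notin\ker Q_q$, and the latter
implies $\Delta>0$. Now \eqref{e:norm} with $p=r$, $p'=\partial_vv$ reads
$\rho\Delta=\Delta^2$. Hence $\Delta=\rho$. Finally, $\Pi(x,x)$ and
$Q(x,x)$ vanish identically, and so do $\Pi(x,dx)$ and $Q(x,dx)$.
Passing from $x$ to $\hat x$ therefore divides the four products by
$\rho$.
\end{proof}

\subsection{Linearization via elliptic line coordinates}

Suppose that $f$ has simple roots $e_1,\dots,e_6$. Let $E_1,\dots,E_6$
be a $\Pi$-orthonormal basis of $W\otimes\C$ with $TE_i=e_iE_i$.
Consider the curve of genus two
\begin{equation}\label{e:curve}
 \eta^2=-f(\lambda).
\end{equation}
On its Jacobian we use the coordinates $z=(z_1,z_2)$ given by the
differentials $d\lambda/2\eta$ and $\lambda\,d\lambda/2\eta$. The image
of the curve under the Abel map based at $(e_i,0)$ is the zero divisor
of a theta function $\vartheta_i$ with odd half-integer characteristic
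\cite[Chapter~IIIa]{M84}. This divisor is smooth, with tangent $(1,e_i)$
at $0$. So we may normalize
\[
 \vartheta_i(z)=z_2-e_iz_1+O(|z|^3).
\]

\begin{theorem}[Linearization]\label{thm:lin}
Let $Q$ be any real symmetric bilinear form on $W$.
\begin{enumerate}[\upshape(1)]
\item
The fields $v$ and $r$ commute.
\item
Suppose that $f$ has simple roots, and let $q(\tau)$ be an integral
curve of $c_1v+c_2r$, with $c_1,c_2$ constant. Then, for some
$z_0\in\C^2$ and some choice of the square roots,
\begin{equation}\label{e:theta}
 x(\tau)\ \text{ is a non-zero multiple of }\
 \sum_{i=1}^6
 \frac{\vartheta_i\big(z_0+\tau(-c_2,c_1)\big)}{\sqrt{f'(e_i)}}\,E_i .
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{e:theta} determines $\pm q$ as the intersection of the
lines $x$ and $Tx$. Explicitly, if $x=(a,b)$ and $Tx=(a',b')$, then the
rotation matrix of $q$ is
\begin{equation}\label{e:rot}
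 \Ad(q)=(b,\ b',\ b\times b')\,(a,\ a',\ a\times a')^{-1},
\end{equation}
and the right hand side does not change when $x$ is rescaled.

\begin{proof}
Assume first that $f$ has simple roots. Since $x,y\in P_q$, the number
$\Pi(T^j\hat x,\hat x)$ vanishes for $j=0,1,2$. It equals $1$ for $j=3$.
Expansion at $\lambda=\infty$ shows that the polynomial
\[
 U(\lambda)=f(\lambda)\,\Pi\big((\lambda-T)^{-1}\hat x,\hat x\big)
\]
is monic of degree two. Its roots $\lambda_1,\lambda_2$ are the
elliptic line coordinates. The components of $\hat x$ in the basis $E_i$
satisfy
\begin{equation}\label{e:xi}
 \hat x_i^2=U(e_i)/f'(e_i).
\end{equation}
By \eqref{e:xi} and \eqref{e:rot}, the map $q\mapsto U$ from $\Sigma$ to
the plane of real monic quadratics has finite fibers. So it has rank two
on an open dense set. Hence on an open dense subset of $\Sigma$ we have
$\lambda_1\ne\lambda_2$ and $f(\lambda_l)\ne0$. We work there first.

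Choose $\eta_l$ with $\eta_l^2=-f(\lambda_l)$ and put
$\eps_l=d\lambda_l/2\eta_l$. Let $dU$ be the differential of $U$ along
$\Sigma$, which has degree at most one in $\lambda$. By \eqref{e:xi}, the
quadratic form $\Pi(T^jd\hat x,d\hat x)$ is the sum of the residues of
$\lambda^j(dU)^2/4Uf$ at the $e_i$. For $j=0,1$ there is no residue at
infinity. Since $(dU)(\lambda_l)=-U'(\lambda_l)\,d\lambda_l$, the residue
theorem gives
\begin{equation}\label{e:res}
 \Pi(T^jd\hat x,d\hat x)
 =(\lambda_1-\lambda_2)\big(\lambda_1^j\eps_1^2-\lambda_2^j\eps_2^2\big),
 \qquad j=0,1 .
\end{equation}
The first and third identities in \eqref{e:four} now yield
$U'(\lambda_l)^2\eps_l(v)^2=1$ for $l=1,2$. In terms of the polynomial
$Y=-\frac12\partial_vU$ this means $Y(\lambda_l)^2=-f(\lambda_l)$. We may
therefore take $\eta_l=Y(\lambda_l)$, and then
$\eps_l(v)=1/U'(\lambda_l)$. The closed forms
\[
 \alpha=\eps_1+\eps_2,\qquad \beta=\lambda_1\eps_1+\lambda_2\eps_2
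\]
thus satisfy $\alpha(v)=0$ and $\beta(v)=1$. The right hand side of
\eqref{e:res} equals $2\alpha\beta-(\lambda_1+\lambda_2)\alpha^2$ for
$j=0$, and $\beta^2-\lambda_1\lambda_2\alpha^2$ for $j=1$. Polarizing and
using the other two identities in \eqref{e:four}, we obtain
\begin{equation}\label{e:abel}
 (\alpha,\beta)(v)=(0,1),\qquad (\alpha,\beta)(r)=(-1,0).
\end{equation}
The frame $v,r$ is thus dual to a closed coframe, so $[v,r]=0$. By
continuity this holds on all of $\Sigma$.

An arbitrary $Q$ is a limit of forms for which $f$ has simple roots. Near
a given point of $\Sigma$, the surface and the fields $v,r$ depend
smoothly on $Q$ by the implicit function theorem. This proves (1).

We turn to (2). By continuity, $U$ divides $Y^2+f$ everywhere on
$\Sigma$. The equations $U(\lambda)=0$, $\eta=Y(\lambda)$ therefore
define a divisor of degree two on \eqref{e:curve}. It depends
analytically on $q$, and it is never a fiber of $\lambda$. Let $z$ be
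its image under the Abel map based at a branch point. Then $z\neq0$,
and \eqref{e:abel} gives $z=z_0+\tau(-c_2,c_1)$ along $q(\tau)$. Further,
$\vartheta_i(z)=0$ only if the divisor contains $(e_i,0)$, so the
$\vartheta_i(z)$ do not vanish simultaneously.

The two meromorphic functions
\[
 \frac{\vartheta_i(z)^2}{\vartheta_j(z)^2}
 \qquad\text{and}\qquad
 \frac{(\lambda_1-e_i)(\lambda_2-e_i)}{(\lambda_1-e_j)(\lambda_2-e_j)}
\]
on the Jacobian have the same divisor. When $(\lambda_2,\eta_2)$ tends to
$(\lambda_1,-\eta_1)$, the point $z$ tends to $0$ in the direction
$(1,\lambda_1)$, and both functions tend to
$(\lambda_1-e_i)^2/(\lambda_1-e_j)^2$. So they are equal. Together with
\eqref{e:xi} this gives \eqref{e:theta} up to the signs of the six terms.
The signs can be taken constant because all functions involved are
analytic in $\tau$.
\end{proof}

\section{Integration of Chaplygin systems on compact Lie groups}

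\subsection{Equations of motion and conserved quantities}

Let $K$ be a compact connected Lie group with an invariant inner product
$\vv<\cdot,\cdot>$ on $\ko$. Let $\I>0$ and $\Gamma\ge0$ be symmetric
endomorphisms of $\ko$, and let $\dd\subset\ko$ be a subspace. Put
\[
 \I_s=\Ad(s)\,\I\,\Ad(s^{-1}),\qquad
 \mu=\mu_s=\pr_{\dd}\circ(\I_s+\Gamma)|_{\dd}.
\]
We study the system
\begin{equation}\label{e:LR}
 \dot s=\Omega s,\qquad \Omega\in\dd,\qquad
 \tfrac{d}{dt}(\mu_s\Omega)=0 .
\end{equation}
For $\dd=\ko$ this is an L+R system, and for $\Gamma=0$ it is an LR
system.

The Chaplygin system \eqref{e:cartan} is of this form. Its inner product
is the one defined by the Killing form and the Cartan involution, for
which $\ad(w_0)$ is symmetric. The virtual displacements are
$(\xi s,[w_0,\xi])$ with $\xi\in\ko$, and d'Alembert's principle reads
\[
 \vv<\tfrac{d}{dt}(\I_s\Omega),\xi>+\vv<[w_0,\dot\Omega],[w_0,\xi]>=0 .
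\]
This is \eqref{e:LR} with $\dd=\ko$ and $\Gamma=\ad(w_0)^2|_{\ko}$.
Additional right invariant constraints, such as the no-twist condition,
restrict $\Omega$ and $\xi$ to a subspace $\dd$.

From now on we fix the \emph{momentum} $k=\mu_s\Omega\in\dd$. For
\eqref{e:cartan}, the internal momentum of \cite{H10} is the component
of $k$ in the centralizer of $w_0$. The system becomes a flow on $K$,
with
\[
 \Omega(s)=\mu_s^{-1}k
 \qquad\text{and energy}\qquad
 \Ham(s)=\tfrac12\vv<k,\mu_s^{-1}k>.
\]

\begin{lemma}\label{lem:steady}
The energy is conserved. The motion through a critical point of $\Ham$
is a steady rotation $s(t)=\exp(t\Omega)s(0)$.
\end{lemma}

\begin{proof}
The derivative of $\I_s$ in the direction $\xi s$ is $[\ad\xi,\I_s]$.
Therefore
\[
 d\Ham(\xi s)=\vv<\xi,[\Omega,\I_s\Omega]>\quad(\xi\in\ko),
 \qquad
 \mu_s\dot\Omega=-\pr_{\dd}[\Omega,\I_s\Omega].
\]
Taking $\xi=\Omega$ shows that $\Ham$ is conserved. Its critical set is
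then invariant, and $\dot\Omega=0$ on this set.
\end{proof}

\subsection{Reduction to the three-sphere}\label{sec:red}

Let $\lo=\{\xi\in\ko:[\ad\xi,\I]=0\}$, and let $d(\I)=\dim\ko-\dim\lo$ be
the dimension of the orbit of $\I$. If $d(\I)=0$, every motion is a
steady rotation. Assume that $0<d(\I)\le3$.

Let $\no$ be the largest ideal of $\ko$ contained in $\lo$. Write
$\ko=\ko_1\oplus\no$ and $\lo=\lo_1\oplus\no$. The ideal $\ko_1$ is
non-zero, and it is semi-simple since $\no$ contains the center. The
algebra $\lo_1$ acts faithfully on its orthogonal complement in $\ko_1$,
because the kernel of this action is an ideal of $\ko$. Hence $\lo_1$
embeds in $\so(3)$ and $\dim\ko_1\le6$. If $\dim\ko_1=6$, then
$\lo_1\cong\so(3)$ is not an ideal of $\ko_1=\su(2)\oplus\su(2)$, so it
is the graph of an isomorphism between the summands. After passing to a
finite cover of $K$, we are left with two cases. In both, $N$ is a
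connected group with Lie algebra $\no$.
\begin{enumerate}[\upshape(a)]
\item
$K=S^3\times N$ and $\I$ is $N$-invariant. We put $q=s_1$, so that
$\dot q=\Omega_1q$.
\item
$K=S^3\times S^3\times N$ and $\I$ is invariant under $N$ and the
diagonal $S^3$. We put $q=s_1\bar s_2$, so that
$\dot q=\Omega_1q-q\Omega_2$.
\end{enumerate}
In either case $q:K\to S^3$ is the quotient by the right action of a
subgroup which preserves $\I$. Thus $\mu$, $\Omega$, $\Ham$ and the flow
descend to $S^3$.

The next lemma moves all dependence on $q$ into the subspace $P_q$. We
use the same letter for a quadratic form and its bilinear form.

\begin{lemma}\label{lem:Phi}
There is a quadratic form $\Phi$ on $\ko\oplus W$, independent of $q$,
with the following properties.
\begin{enumerate}[\upshape(1)]
\item
The restriction of $\Phi$ to $P_q$ is positive definite, with
determinant independent of $q$, and
\[
 \min_{x\in P_q}\Phi(\Omega,x)=\vv<(\I_s+\Gamma)\Omega,\Omega>
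 \qquad(\Omega\in\ko).
\]
\item
Let $x_*$ be the minimizer, and define $y_*\in P_q$ by
$\Pi(y_*,\cdot)=\frac12\partial_x\Phi(\Omega,x_*)\in W^*$. Then
$q\wedge\dot q$ is a fixed non-zero multiple of $x_*$, or a fixed
non-zero multiple of $y_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) write
$\vv<\I u,u>=Au_1\cdot u_1+2u_1\cdot Bu_{\no}+\vv<Cu_{\no},u_{\no}>$.
Here $u_1=\bar q\Omega_1q$, and by $N$-invariance we may replace
$u_{\no}$ by $\Omega_{\no}$. Choose a number $c$ with $c-A>0$. For
$x=(a,b)$ put
\begin{multline}\label{e:Phi-a}
 \Phi=c|\Omega_1|^2+\vv<C\Omega_{\no},\Omega_{\no}>
 +\vv<\Gamma\Omega,\Omega>\\
 +(c-A)^{-1}(a+B\Omega_{\no})\cdot(a+B\Omega_{\no})-2b\cdot\Omega_1 .
\end{multline}
On $P_q$ we have $b\cdot\Omega_1=a\cdot u_1$, so the minimum is attained
at $a=(c-A)u_1-B\Omega_{\no}$. There the second line of \eqref{e:Phi-a}
equals $-(c-A)u_1\cdot u_1+2u_1\cdot B\Omega_{\no}$, which proves (1).
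Half the gradient in $(a,b)$ is $(u_1,-\Omega_1)$. Hence
$y_*=(u_1,\Omega_1)=q\wedge\dot q$.

In case (b), invariance forces
\[
 \vv<\I u,u>=A_1|u_1|^2+A_2|u_2|^2+2\sigma c\,u_1\cdot u_2
 +\vv<Cu_{\no},u_{\no}>
\]
with scalars $A_1$, $A_2$, $c>0$ and $\sigma=\pm1$. The right hand side
equals $\Phi_0(\Omega)-c\,|\Omega_1-\sigma q\Omega_2\bar q|^2$, where
$\Phi_0$ is an $\Ad(K)$-invariant quadratic form. Put
\[
 \Phi=\Phi_0(\Omega)+\vv<\Gamma\Omega,\Omega>
 +c\big(\tfrac12|a|^2+\tfrac12|b|^2-2b\cdot\Omega_1
 +2\sigma a\cdot\Omega_2\big).
\]
On $P_q$ the last bracket is
$|b|^2-2b\cdot(\Omega_1-\sigma q\Omega_2\bar q)$. This gives (1), and
\[
 x_*=q\wedge(\Omega_1q-\sigma q\Omega_2),\qquad
 y_*=\tfrac c2\,q\wedge(\Omega_1q+\sigma q\Omega_2).
\]
So $q\wedge\dot q=x_*$ if $\sigma=1$, and $q\wedge\dot q=2y_*/c$ if
$\sigma=-1$.
\end{proof}

\subsection{The complex of an energy level}

Insert $\Omega=\mu^{-1}k$ in Lemma~\ref{lem:Phi}, and define analytic
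vector fields $Z_1,Z_2$ on $S^3$ by
\[
 q\wedge Z_1=\sqrt{\det\mu}\;x_*,\qquad
 q\wedge Z_2=\sqrt{\det\mu}\;y_* .
\]
For $h>\min\Ham$ consider the quadratic forms
\begin{equation}\label{e:Q}
 \Psi(\Omega',x)=\Phi(\Omega',x)-\frac{\vv<k,\Omega'>^2}{2h}
 \ \text{ on }\dd\oplus W,
 \qquad
 Q(x)=\min_{\Omega'\in\dd}\Psi(\Omega',x)\ \text{ on }W .
\end{equation}
The existence of the minimum is shown in the proof below.

\begin{theorem}[Integration at arbitrary momentum]\label{thm:main}
Let $0<d(\I)\le3$, and let $\Gamma$, $\dd$ and $k\in\dd$ be arbitrary.
Consider the reduced flow of \eqref{e:LR} on $S^3$, in the time $\tau$
given by $dt=\sqrt{\det\mu}\,d\tau$.
\begin{enumerate}[\upshape(1)]
\item
For $h>\min\Ham$, the level $\Ham=h$ is the set of points of $S^3$ on
the singular surface of the complex \eqref{e:Q}. Its regular part is
$\Sigma$, and there $v=\kappa Z_1$ and $r=\kappa Z_2$ for a constant
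$\kappa>0$.
\item
On the set $d\Ham\ne0$ the fields $Z_1,Z_2$ generate a locally free
action of $\R^2$. Its orbits are the components of the regular parts of
the levels, and the flow is a one-parameter subgroup of this action. In
particular, every component of a regular level is a torus on which the
flow is linear.
\item
Every solution $q(t)$, $\Omega(t)$ is obtained by quadratures. If the
polynomial $f$ of the complex has simple roots, the solutions with
$d\Ham\neq0$ are given by \eqref{e:theta} and \eqref{e:rot}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_q$ and $\Psi_q$ be the restrictions to $\dd\oplus P_q$. By
Lemma~\ref{lem:Phi}(1), $\mu$ is the Schur complement of the $P_q$-block
of $\Phi_q$. So $\Phi_q>0$ and $\det\Phi_q=\delta_1\det\mu$, with a
constant $\delta_1>0$. The vector $X=(\mu^{-1}k,x_*)$ is
$\Phi_q$-orthogonal to $P_q$. It follows that
\[
 \Phi_q\big(X,(\Omega',x)\big)=\vv<k,\Omega'>,\qquad
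 \Phi_q(X,X)=2\Ham(q).
\]
We may assume $k\ne0$. In a $\Phi_q$-orthonormal basis whose first
vector is parallel to $X$, the matrix of $\Psi_q$ is then
\begin{equation}\label{e:diag}
 \operatorname{diag}\big(1-\Ham(q)/h,\,1,\dots,1\big).
\end{equation}

Choosing $q$ with $\Ham(q)<h$, we see that $\Psi$ is positive definite on
$\dd$. So $Q$ is well defined, and $Q_q$ is the Schur complement of the
$\dd$-block of $\Psi_q$. This block does not depend on $q$. Let
$\delta_2>0$ be its determinant. By \eqref{e:diag},
\begin{equation}\label{e:detQ}
 \delta_2\det Q_q=\delta_1\det\mu\cdot\big(1-\Ham(q)/h\big).
\end{equation}
Thus $\Ham=h$ is the singular surface, and on it $dD\ne0$ is equivalent
to $d\Ham\ne0$.

Now let $\Ham(q)=h$. By \eqref{e:diag}, $\Psi_q$ is positive
semi-definite with kernel $\R X$, and
\[
 \adj\Psi_q=\frac{\det\Phi_q}{2h}\,XX^t .
\]
In particular $Q_q\ge0$, so the regular part of the level is $\Sigma$.
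The $P_q$-block of $\adj\Psi_q$ is $\delta_2\adj Q_q$. (For invertible
matrices this is the block inversion formula, and it extends by
continuity.) Comparison with \eqref{e:adj} shows that we can take
\[
 q\wedge v=\kappa\sqrt{\det\mu}\;x_*,\qquad
 \kappa=\big(\delta_1/8h\delta_2\big)^{1/2}.
\]
Since $X$ is $\Psi$-orthogonal to $\dd$, the minimum defining $Q(x_*)$ is
attained at $\mu^{-1}k$. Hence, for all $x\in W$,
\[
 Q(x_*,x)=\Psi\big(X,(0,x)\big)=\Phi\big(X,(0,x)\big)=\Pi(y_*,x).
\]
That is, $Tx_*=y_*$. This proves (1).

A regular point of $\Ham$ has $\Ham>\min\Ham$. So by (1),
Lemma~\ref{lem:vr} and Theorem~\ref{thm:lin}, the fields $Z_1,Z_2$ are
independent, commute and annihilate $\Ham$ wherever $d\Ham\ne0$. They
trivially annihilate $\Ham$ elsewhere. Their flows are complete on $S^3$
and preserve $\Ham$, and therefore preserve its regular set. By
Lemma~\ref{lem:Phi}(2), $dq/d\tau$ is a constant multiple of $Z_1$ or of
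$Z_2$. This proves (2).

On each orbit, the coframe dual to $Z_1,Z_2$ is closed and has algebraic
coefficients. Its primitives are affine functions of $\tau$, and $t$ is
found by one more quadrature. The motions with $d\Ham=0$ are given by
Lemma~\ref{lem:steady}. The last assertion is Theorem~\ref{thm:lin}(2).
\end{proof}

For the system \eqref{e:cartan}, the translation
$\chi=\int[w_0,\Omega]\,dt$ is a further quadrature. In case (a) with $N$
abelian, so is the remaining component $\exp\int\Omega_{\no}\,dt$ of $s$.

By the entropy of \eqref{e:LR} we mean the topological entropy of its
flow on the level of energy $1$ in $K\times\dd$, where $k$ is allowed to
vary. The other positive levels differ only by a scaling of time.

\begin{corollary}\label{cor:zero}
If $d(\I)\le3$, then \eqref{e:LR} has entropy zero.
\end{corollary}

\begin{proof}
By \cite{B71}, the entropy is the supremum of the entropies at fixed
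$k$, and it is unchanged by passing to the quotient by a free action of
a compact group which commutes with the flow. This settles the case
$d(\I)=0$. Otherwise, by the variational principle, it suffices to
consider an ergodic measure of the flow on $S^3$.

If the measure is carried by the critical set of $\Ham$, then $\Omega$ is
almost everywhere constant by Lemma~\ref{lem:steady}. The flow then
agrees almost everywhere with an isometric flow, so its entropy is zero.

If not, the measure is carried by the regular set. There the flow
preserves the flag $\R\dot q\subset\ker d\Ham\subset TS^3$. It also
preserves a continuous norm on each of the three successive quotients.
These norms are given by $\dot q$, by the member of the closed coframe
dual to $Z_1,Z_2$ which annihilates $\dot q$, and by $d\Ham$. By
Poincar\'e recurrence all Lyapunov exponents vanish. The entropy is zero
by Ruelle's inequality \cite{R78}.
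\end{proof}

\subsection{Describing the curve}

In case (a) the curve can be read off from the data. Scale
$\vv<\cdot,\cdot>$ so that it is the Euclidean product on $\im\HH$, and
let $A,B,C,c$ be as in \eqref{e:Phi-a}. Put
$\I(\nu)=\nu\oplus\big(C+B^t(\nu-A)^{-1}B\big)$ and
\begin{equation}\label{e:g}
 g(\nu)=\det(\nu-A)\,
 \det\Big(\pr_{\dd}\circ\Big(\I(\nu)+\Gamma-\frac{kk^t}{2h}\Big)
 \Big|_{\dd}\Big).
\end{equation}

\begin{proposition}\label{prop:curve}
In case \textup{(a)}, $f(\lambda)$ is a non-zero constant multiple of
$\lambda^6g(c-1/\lambda)$. Thus \eqref{e:curve} is isomorphic over $\C$ to
$\eta^2=g(\nu)$. If $\dd=\ko$ and $\Gamma$ has no eigenvalue of
multiplicity three or more, then $f$ has simple roots for an open dense
set of triples $(\I,k,h)$ with $N$-invariant $\I$.
\end{proposition}

\begin{proof}
Up to a constant, $f(\lambda)$ is the determinant of $\Psi-\lambda\Pi$ on
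$\dd\oplus W$. We compute it by eliminating $W$ first. Let
$\nu=c-1/\lambda$. The $W$-block is
$\big((c-A)^{-1}-\lambda\big)\oplus\lambda$, and its determinant is a
constant multiple of $\lambda^6\det(\nu-A)$. The second line of
\eqref{e:Phi-a}, minus $\lambda(|a|^2-|b|^2)$, has the stationary value
\[
 (\nu-A)^{-1}B\Omega_{\no}\cdot B\Omega_{\no}-|\Omega_1|^2/\lambda
\]
with respect to $(a,b)$. This gives the first assertion.

For the second it suffices to find one triple for which $g$ has six
simple roots, since $g$ depends algebraically on $(\I,k,h)$. Take $B=0$,
$C=t>0$ scalar, and $k\in\im\HH$. Then $g$ is proportional to
\[
 \det(\nu-A)\det\big(\nu+\Gamma'(t)-kk^t/2h\big),\qquad
 \Gamma'(t)=\Gamma_{11}-\Gamma_{1\no}(t+\Gamma_{\no\no})^{-1}\Gamma_{\no1}.
\]
Suppose that $\Gamma'(t)$ is a scalar $\gamma(t)$ for all $t>0$. Then
$\det(t+\Gamma)=\det(t+\Gamma_{\no\no})\,(t+\gamma(t))^3$. The rational
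function $t+\gamma(t)$ has a pole at infinity and hence a finite zero.
So $\Gamma$ has an eigenvalue of multiplicity at least three, which was
excluded. We can therefore choose $t$ such that $\Gamma'(t)$ is not
scalar. By interlacing, $\Gamma'(t)-kk^t/2h$ has simple spectrum for
generic $k$. A generic choice of $A$ finishes the proof.
\end{proof}

\subsection{Cases of positive entropy}

It is known that the Euler equations on $\so(4)$ are not integrable in
general \cite{V83}. We need chaotic motions on every larger compact Lie
algebra, in a form which survives a non-Hamiltonian perturbation. We say
that a Hamiltonian flow has a \emph{horseshoe} if, within one energy
level, a Poincar\'e map on a finite disjoint union of transversal discs
has a compact invariant hyperbolic set of positive topological entropy.
This property persists under $C^2$-small changes of the Hamiltonian. For
the standard facts on hyperbolic sets we refer to \cite{KH95}.

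\begin{lemma}\label{lem:euler}
Suppose that $[\ko,\ko]$ has rank at least two. Then there are a regular
adjoint orbit $\orb$ and an inertia tensor $\I_0$ such that the Euler
equation $\dot m=[m,\I_0^{-1}m]$ has a horseshoe on $\orb$.
\end{lemma}

\begin{proof}
We construct a polynomial model and then obtain it as a scaling limit
of quadratic Hamiltonians on $\orb$. Let $x_j,y_j$ be canonical
coordinates and $J_j=\frac12(x_j^2+y_j^2)$. On $\R^4$ consider
\begin{equation}\label{e:model}
 \tfrac12(y_1^2-x_1^2)+\omega J_2+\delta x_1x_2+(J_1+b_2J_2)^2 .
\end{equation}
Let first $b_2=0$. For $\delta=0$ the first degree of freedom has a
saddle at the origin. Its homoclinic loops form a lemniscate, and on one
of them $x_1(t)>0$. Fix $\omega>0$ so small that
$\int x_1(t)e^{i\omega t}\,dt\ne0$. On the level of energy $1$, the
Melnikov function of the perturbation $x_1x_2$ is a non-zero multiple of
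\[
 \varphi\mapsto\int_{\R}\dot x_1(t)\cos(\omega t+\varphi)\,dt
 =\omega\int_{\R}x_1(t)\sin(\omega t+\varphi)\,dt .
\]
It has simple zeros. By the theorem of Holmes and Marsden~\cite{HM82},
simple zeros imply a transverse homoclinic orbit, and hence a horseshoe,
for small $\delta\ne0$. Fix such a $\delta$. The horseshoe persists for
$|b_2|<b_0$, for some $b_0>0$.

Let $\tor\subset\ko$ be maximal abelian, with positive roots
$\alpha_1,\dots,\alpha_n$, $n\ge2$. Choose $\xi_0\in\tor$ with
$\alpha_1(\xi_0)\ne0=\alpha_2(\xi_0)$. Choose a regular $m_0\in\tor$
close to a unit vector orthogonal to $\xi_0$, and let $\xi$ be the
projection of $\xi_0$ to $m_0^\perp$. Then
$|\alpha_2(\xi)|<b_0|\alpha_1(\xi)|$. Let $\orb$ be the orbit of $m_0$.
Its tangent space $\tor^\perp$ at $m_0$ is the symplectic sum of the root
planes, which $\xi$ rotates with speeds $\alpha_j(\xi)$. In Darboux
coordinates $\zeta=(x,y)$ centered at $m_0$ and adapted to these planes,
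we therefore have
\[
 \vv<\xi,m>=\sum_jb_jJ_j+O(|\zeta|^3),\qquad b_j=\pm\alpha_j(\xi).
\]
Rescale $\xi$ so that $b_1=1$. Then $|b_2|<b_0$. On $\R^{2n}$ put
\[
 F=F_2+\Big(\sum_jb_jJ_j\Big)^2,\qquad
 F_2=\tfrac12(y_1^2-x_1^2)+\omega J_2+\delta x_1x_2+M\sum_{j\ge3}x_jy_j .
\]
The subspace $\R^4$ is invariant and carries the flow of
\eqref{e:model}. Along its horseshoe, the linearized flow splits into
the part tangent to $\R^4$ and the equations
\[
 \dot x_j=Mx_j+\beta_j(t)y_j,\qquad
 \dot y_j=-My_j-\beta_j(t)x_j\qquad(j\ge3).
\]
Here $\beta_j=2b_j(J_1+b_2J_2)$ is bounded independently of $M$. For
large $M$ we get $\frac{d}{dt}(x_j^2-y_j^2)\ge M(x_j^2+y_j^2)$, so these
equations are uniformly hyperbolic. Thus $F$ has a horseshoe in
$\R^{2n}$.

Since $T_{m_0}\orb=\tor^\perp$, there are linear functions on $\ko$ which
vanish on $\tor$ and restrict to $x_j+O(|\zeta|^2)$ and
$y_j+O(|\zeta|^2)$ on $\orb$. Substituting them into $F_2$ gives a
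quadratic form $\widetilde F_2$ on $\ko$. The quadratic form
$F_\eps=\eps^2\widetilde F_2+\vv<\xi,m>^2$ satisfies
\[
 \eps^{-4}F_\eps(\eps\zeta)\longrightarrow F(\zeta)\qquad(\eps\to0),
\]
with all derivatives, uniformly on compact sets. Dilations multiply the
symplectic form by a constant, so $F_\eps$ has a horseshoe on $\orb$ for
small $\eps$. Adding a large multiple of the Casimir $|m|^2$ makes
$F_\eps$ positive definite and does not change the flow. The sum is
$\frac12\vv<\I_0^{-1}m,m>$ for the required $\I_0$.
\end{proof}

The perturbation by $\Gamma$ destroys the reduction from $K$ to $\orb$.
We handle this by the inverse shadowing argument, as in \cite{P02}.

\begin{lemma}\label{lem:shadow}
Let $\phi$ be a diffeomorphism between open subsets of $\R^l$ with a
compact invariant hyperbolic set $\Lambda$ of positive entropy. Let
$\mathcal U$ be a neighborhood of $\Lambda$ in its domain, and let $\TT$
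be a compact manifold. If the first component of an embedding
$\tilde\phi:\mathcal U\times\TT\to\R^l\times\TT$ is sufficiently close to
$\phi$ in the uniform norm, then $\tilde\phi$ has a compact invariant set
of positive entropy.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_n$ be a piece of an orbit in $\Lambda$. Decompose
vectors $w_i$ at $p_{i+1}$ into stable and unstable parts. The equations
$\zeta_{j+1}=D\phi(p_j)\zeta_j+w_j$ have the solution
\[
 (Sw)_j=\sum_{i<j}D\phi^{\,j-1-i}w_i^{s}
 -\sum_{i\ge j}D\phi^{\,j-1-i}w_i^{u}.
\]
In the maximum norm, $\|S\|\le C_0$ with $C_0$ independent of the orbit
and of $n$. Fix $\theta_0\in\TT$. For $\|\zeta\|\le\delta$ define
recursively
\[
 (\hat p_{j+1},\theta_{j+1})=\tilde\phi(p_j+\zeta_j,\theta_j),\qquad
 w_j(\zeta)=\hat p_{j+1}-p_{j+1}-D\phi(p_j)\zeta_j .
\]
Take $\delta$ small, and then $\tilde\phi$ close to $\phi$. Then
$\|w(\zeta)\|\le\delta/C_0$, and by Brouwer's theorem
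$\zeta\mapsto Sw(\zeta)$ has a fixed point. At this point
$\hat p_{j+1}=p_{j+1}+\zeta_{j+1}$. So a piece of an orbit of
$\tilde\phi$ follows the $p_j$ within distance $\delta$. By compactness
the same holds for complete orbits.

The complete orbits of $\tilde\phi$ which stay within distance $\delta$
of $\Lambda\times\TT$ form a compact invariant set. Every
$(n,3\delta)$-separated subset of $\Lambda$ gives an
$(n,\delta)$-separated subset of this set with the same cardinality. For
small $\delta$ the largest such cardinality has a positive exponential
growth rate.
\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Let $\gu$ be a real semi-simple Lie algebra, and let $w_0\in\po$ be
arbitrary.
\begin{enumerate}[\upshape(1)]
\item
If $[\ko,\ko]$ has rank at most one, then for every $\I$ and every
initial condition the system \eqref{e:cartan} is solved by quadratures.
The compressed flow has entropy zero. Unless $\I$ is $\Ad$-invariant, it
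is described by Theorem~\ref{thm:main}.
\item
If $[\ko,\ko]$ has rank at least two, then the compressed flow has
positive entropy for a non-empty open set of inertia tensors.
\end{enumerate}
The non-compact simple Lie algebras in case \textup{(1)} are those
listed in \eqref{e:list}.
\end{theorem}

\begin{proof}
In case (1) we have $d(\I)\le\dim[\ko,\ko]\le3$. If $d(\I)>0$, we are in
case (a) with $N$ abelian. So Theorem~\ref{thm:main}, the remark after
it, and Corollary~\ref{cor:zero} apply.

In case (2) take $\I_0$ and $\orb=\Ad(K)m_0$ from Lemma~\ref{lem:euler}.
The map $s\mapsto\Ad(s^{-1})m_0$ is a principal bundle $K\to\orb$ whose
fiber is a torus $\TT$. It carries the flow with
$\Omega=(\I_0)_s^{-1}m_0$ to the Euler flow. The bundle is trivial over
the transversal discs of the horseshoe. So this flow has a Poincar\'e map
which is a skew product over the Poincar\'e map $\phi$ of the horseshoe.

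Let $\I=R\,\I_1$, with $R$ large and $\I_1$ close to $\I_0$. These
tensors form an open set. At momentum $k=Rm_0$ we have
\[
 \Omega=\big((\I_1)_s+\Gamma/R\big)^{-1}m_0,\qquad
 \Ham/R=\tfrac12\vv<m_0,\Omega>.
\]
Both are $C^2$-close to their unperturbed versions. The energy level is
regular over the horseshoe, so near this compact set the perturbed level
is identified with the unperturbed one by a diffeomorphism close to the
identity. The perturbed flow then has a Poincar\'e map $\tilde\phi$ to
which Lemma~\ref{lem:shadow} applies. Its return times are bounded above
and away from zero, so the flow has positive entropy.

Finally, for simple $\gu$ the center of $\ko$ has dimension at most one.
Case (1) therefore means that $\ko$ is $\R$, $\su(2)$ or
$\su(2)\oplus\R$, and the classification \cite[Chapter~VI]{K02} gives
\eqref{e:list}.
\end{proof}

\begin{proposition}[The bound is optimal]\label{prop:sharp}
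There is an L+R system with $d(\I)=4$ and positive entropy.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:euler} to $\so(4)$ to obtain $\I_0$ and $m_0$, and
choose $c>0$ with $\I_0-c>0$. On $\ko=\so(4)\oplus\R$ put
\[
 \vv<\I(u,\theta),(u,\theta)>=c|u|^2+\big(\theta-\vv<m_0,u>\big)^2,
 \qquad \Gamma=(\I_0-c)\oplus0 .
\]
The stabilizer of $\I$ is the centralizer of $m_0$, so $d(\I)=4$. Let
$m=\Ad(s)m_0$ and write the spatial velocity as $(\Omega,\theta)$. At
momentum $k=(0,1)$ we have $\theta-\vv<m,\Omega>=1$ and $\I_0\Omega=m$.
Hence $\dot m=[\I_0^{-1}m,m]$. The flow thus has the time reversed Euler
flow as a factor, and so it has positive entropy.
\end{proof}

\section{Examples}\label{sec:examples}

For the system \eqref{e:cartan}, the non-zero eigenvalues of $\Gamma$ are
among the numbers $\alpha(w_0)^2$, where $\alpha$ runs through the
positive restricted roots with their multiplicities.

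\subsection{$SO(3,1)$ and $SL(3,\R)$}

Here $\ko=\su(2)$. The first system is Chaplygin's ball, and the second
has the equations of the spherical support. With $S=kk^t/2h-\Gamma$,
formulas \eqref{e:Q} and \eqref{e:g} give
\[
 T=(c-\I)^{-1}\oplus(c-S)^{-1},\qquad
 g(\nu)=\det(\nu-\I)\det(\nu-S).
\]
Recall that $Tx_*=(u,\Omega)$. So the components of $u$ along the
principal axes of $\I$, together with those of $\Omega$ along the
principal axes of $S$, are constant multiples of the six odd theta
functions, up to one common factor. This is a new derivation of the
integrations in \cite{C03,D04,BKM12}. For $\Gamma=0$ and $\dim\dd=2$ one
obtains the Veselova system, and $g$ has degree five.

\subsection{$SU(2,1)$ and $Sp(2,\R)$}

Here $\ko=\su(2)\oplus\R$, and all ten entries of $\I$ are free. For
$\su(2,1)$ the eigenvalues of $\Gamma$ are proportional to $0,1,1,4$. The
internal symmetry is a circle, and the reduced configuration space of
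\cite{H10} has dimension three. For $\mathfrak{sp}(2,\R)$ with
$w_0=\operatorname{diag}(w^1,w^2,-w^1,-w^2)$, the eigenvalues are
$(w^1\pm w^2)^2$, $(2w^1)^2$ and $(2w^2)^2$. By
Proposition~\ref{prop:curve}, the curve is generically smooth of genus
two in the first case whenever $w_0\ne0$, and in the second whenever
$w^1\ne\pm w^2$. Formula \eqref{e:theta} holds at non-zero internal
momentum as well.

In the case $w^1=w^2$ considered in \cite{H10}, $\Gamma$ does not couple
the center to $\su(2)$. Eliminating the central velocity then gives
Chaplygin's ball with a rotor, whose first integrals were found by
Markeev~\cite{Ma86}. In the other cases the center is coupled both to the
body, through $B$, and to space, through $\Gamma$.

\subsection{Split $G_2$ and the quaternionic real forms}

Every complex simple Lie algebra of rank at least two has a non-compact
real form with $\ko=\su(2)\oplus\no$, see \cite{W65}. Examples are split
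$G_2$, split $F_4$, and the form of $E_8$ with
$\ko=\su(2)\oplus\mathfrak e_7$. Take $\I=A\oplus C$, where $A$ is an
arbitrary inertia tensor on $\su(2)$ and $C$ is $N$-invariant.
Theorem~\ref{thm:main} gives $q$, $\Omega$ and $\chi$ for all $w_0$ and
all momenta.

For the split forms and generic $w_0$ the spectrum of $\Gamma$ is simple,
so the levels are generically Kummer quartics. For $G_2$ one may also
impose the right invariant distribution of rank two which is related to
rubber rolling in \cite{H10}. This only changes $\dd$.

\subsection{Axisymmetric bodies in $\R^4$}

The inertia tensor $\vv<\I u,u>=c_1|u|^2+c_2|ue|^2$ on $\so(4)$, with
$e\in\R^4$ a unit vector and $c_2\ne0$, belongs to case (b). For
$\gu=\so(4,1)$ this is the system of \cite{GN19}, and
Theorem~\ref{thm:main} supplies a commuting field and the linearizing
time. The theorem applies equally to $\mathfrak{sl}(4,\R)$, to split
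$G_2$, and to the four-dimensional spherical supports of \cite{J09} with
an axisymmetric central ball, with or without the no-twist condition.

\section{Questions}

The open set in Theorem~\ref{thm:class}(2) is not claimed to contain
tensors of the physical form $\I u=Ju+uJ$ on $\so(n)$. So the theorem
does not address the conjecture of \cite{FK95} on those tensors. Is the
set of inertia tensors with positive entropy dense?

Proposition~\ref{prop:sharp} concerns one tensor with $d(\I)=4$. Does
every $\I$ with $d(\I)\ge4$ give positive entropy for some $\Gamma$ and
$\dd$? This would be a full converse to Corollary~\ref{cor:zero}.

When the fiber of $K\to S^3$ is not abelian, recovering $s$ from $q$
requires the solution of a linear differential equation with known
coefficients. We do not know when this can be done by quadratures.

\end{document}
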